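\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\mathrm{D}_{\mathrm{KL}}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\title{Sharp mixing bounds for positively weighted Boltzmann machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the worst-case mixing time of the alternating-scan sampler on restricted Boltzmann machines with arbitrary nonnegative weights. It is $O(\log n)$ when the biases stay above $-2$, of order $\sqrt n$ at $-2$, and exponential below, with matching bounds across the critical window. The upper bounds hold for all positively weighted Boltzmann machines, for every scan order and for Glauber dynamics. We also show that these chains mix in $O(\log n)$ sweeps for ferromagnetic two-spin systems with $\beta\le1$ below the threshold $\lambda_c$, on arbitrary graphs.
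\end{abstract}

\maketitle

\section{Introduction}

Restricted Boltzmann machines (RBMs) \cite{AHS85,Smo86} are usually trained with a Gibbs sampler that resamples their two layers in turn \cite{Hin02}. Feng, Guo and Yang \cite{FGY26} recently proved that this alternating-scan sampler mixes in time $O((\log n)^{C(c)}\log\frac1\epsilon)$ if all biases are nonnegative and every nonzero weight is at least a constant $c>0$. They conjectured that $c$ is not needed. We confirm this, reduce the bound to a single logarithm, and find the exact range of biases in which rapid mixing holds.

A \emph{Boltzmann machine} on a set $V$ of $n\ge2$ variables has symmetric weights $w_{uv}$, with $w_{vv}=0$, and biases $\theta_v$. Its Gibbs distribution on $\{0,1\}^V$ is
\[
\mu(\sigma)\propto\exp\Big(\sum_{\{u,v\}}w_{uv}\sigma_u\sigma_v+\sum_v\theta_v\sigma_v\Big).
\]
It is \emph{positively weighted} if all $w_{uv}\ge0$, and \emph{restricted} if $V$ splits into two layers with no nonzero weight inside a layer.

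An \emph{update} at $v$ resamples $\sigma_v$ from its conditional distribution given the other variables. We measure time in \emph{sweeps} of $n$ updates.
\begin{itemize}
\item A sweep of a \emph{systematic scan} updates every variable once, in a fixed order. The \emph{alternating-scan sampler} is the scan that lists one layer of an RBM before the other.
\item A sweep of \emph{Glauber dynamics} updates $n$ independent uniformly random variables.
\end{itemize}
The mixing time $\tmix(\epsilon)$ is the least number of sweeps after which the total variation distance from $\mu$ is at most $\epsilon$, from every starting state. We write $\tmix=\tmix(1/4)$.

For nonnegative biases the bound is explicit.

\begin{theorem}\label{thm:simple}
For every positively weighted Boltzmann machine with all $\theta_v\ge0$, every systematic scan has $\tmix(\epsilon)\le\lceil\log_2(n/\epsilon)\rceil$.
\end{theorem}

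Our main result locates the threshold at bias $-2$ and describes the whole transition. Write $\delta_+=\max\{\delta,0\}$, $\delta_-=\max\{-\delta,0\}$, and
\[
T(n,\delta)=\frac{\log(2+n\delta_+^2)}{\delta_++n^{-1/2}}.
\]

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold for all $n\ge2$ and $\delta\in[-1,1]$.
\begin{enumerate}
\item[(a)] For every positively weighted Boltzmann machine with $n$ variables and all $\theta_v\ge-2+\delta$, Glauber dynamics and every systematic scan satisfy
\[\tmix\le C\,T(n,\delta)\exp(Cn\delta_-^2).\]
\item[(b)] For some positively weighted RBM with $n$ variables and all $\theta_v\ge-2+\delta$, the alternating-scan sampler satisfies
\[\tmix\ge c\,T(n,\delta)\exp(cn\delta_-^2).\]
\end{enumerate}
\end{theorem}

The worst-case mixing time of the alternating-scan sampler is therefore
\[
\begin{cases}
\Theta\big(\delta^{-1}\log(n\delta^2)\big)&\text{if }\delta\ge2n^{-1/2},\\
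\Theta(\sqrt n)&\text{if }|\delta|\le2n^{-1/2},\\
\sqrt n\,\exp(\Theta(n\delta^2))&\text{if }\delta\le-2n^{-1/2}.
\end{cases}
\]
Nothing is assumed about the sizes of the weights or about the graph that they form.

The same three orders are known for Glauber dynamics on the Curie--Weiss model at inverse temperature $1-\delta/2$ \cite{LLP10,DLP09}, which is a positively weighted Boltzmann machine with biases at least $-2+\delta$. So part (a) is tight for Glauber dynamics too.

Before \cite{FGY26}, bounds for the alternating-scan sampler required small weights \cite{Tos16} or equal weights \cite{KQWW26}. Blanca and Rafid \cite{BR26} derive $O(\log n)$ mixing of every scan from approximate tensorisation of entropy, when degrees and marginals are bounded. At criticality, Chen, Chen, Yin and Zhang \cite{CCYZ25} prove that Glauber dynamics needs $\widetilde O(\sqrt n)$ sweeps for Ising models with a positive semidefinite interaction matrix of norm at most $1$. The interaction matrices in Theorem~\ref{thm:main} can have arbitrarily large norm.

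\subsection{Ferromagnetic two-spin systems}

A two-spin system on a graph $G=(V,E)$ has edge activities $\beta_e,\gamma_e>0$, fields $\lambda_v>0$, and Gibbs distribution
\[
\mu(\sigma)\propto\prod_{v:\,\sigma_v=0}\lambda_v\prod_{e=\{u,v\}:\,\sigma_u=\sigma_v=0}\beta_e\prod_{e=\{u,v\}:\,\sigma_u=\sigma_v=1}\gamma_e.
\]
Boltzmann machines are the case $\beta_e=1$, $\gamma_e=e^{w_e}$, $\lambda_v=e^{-\theta_v}$. For $\beta\le1$ and $\beta\gamma>1$, Guo and Lu \cite{GL18} proved correlation decay below
\[
\lambda_c(\beta,\gamma)=(\gamma/\beta)^{\frac{\sqrt{\beta\gamma}}{\sqrt{\beta\gamma}-1}}.
\]
Up to an integrality gap, approximate counting is \#BIS-hard above this value \cite{LLZ14}. The function $\lambda_c(1,\gamma)$ is increasing and tends to $e^2$ as $\gamma\downarrow1$, in agreement with Theorem~\ref{thm:main}.

\begin{definition}
For $\Lambda\ge1$ and $\delta\ge0$, let $\cS(\Lambda,\delta)$ be the class of two-spin systems in which every edge has $\beta_e\le1$, $\beta_e\gamma_e>1$ and $\lambda_c(\beta_e,\gamma_e)\ge\Lambda$, and every vertex has $\lambda_v\le e^{-\delta}\Lambda$.
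\end{definition}

\begin{theorem}\label{thm:spin}
For every $\Lambda\ge1$ there is a constant $C$ with the following property. For all $\delta\in[0,1]$ and every system in $\cS(\Lambda,\delta)$ with $n\ge2$ vertices, Glauber dynamics and every systematic scan satisfy
\[
\tmix(\epsilon)\le C\min\{1/\delta,n\}^{C}\log(n/\epsilon).
\]
\end{theorem}

Taking $\Lambda=\lambda_c(\beta,\gamma)$ covers both families studied in \cite{FGY26}. One has $\beta_e\le\beta$, $\gamma_e\ge\gamma$ and $1<\beta_e\gamma_e\le\beta\gamma$. The other has $\beta_e=\beta=1$ and $\gamma_e\ge\gamma$. For fields bounded by a constant $\lambda<\lambda_c$, Theorem~\ref{thm:spin} gives the optimal $O(n\log n)$ Glauber updates and $O(\log n)$ scans. At $\lambda_c$ it gives polynomial mixing.

In comparison, \cite{FGY26} obtains polylogarithmically many sweeps for $\lambda<\sqrt{\gamma/\beta}$. For $\lambda<\lambda_c$ it obtains $\widetilde O(n^3)$ Glauber updates, or $\widetilde O(n^2)$ from the all-$1$ state, and leaves $\widetilde O(n)$ as an open problem. Theorem~\ref{thm:spin} solves that problem.

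Unlike Theorem~\ref{thm:main}, Theorem~\ref{thm:spin} does not identify the critical exponent, and it leaves the integrality gap above $\lambda_c$ open. We do not treat $\beta>1$. There the chains are exponentially slow on large cliques, and the best samplers use other representations \cite{FGY26b}.

\section{Proof overview}

\subsection{Conditioning on the upper chain}
Run two copies $Y\preceq X$ of the chain for a Boltzmann machine. Path coupling fails, because a vertex can have unbounded total weight. We instead condition on the trajectory of $X$. Given that $X$ sets $v$ to $1$, the chance that $Y$ does not is controlled by the \emph{fraction} of the input to $v$ that is missing in $Y$. The denominator of this fraction depends only on $X$. Its conditional expectation is therefore an average of conditional disagreement probabilities, and degrees play no role.

\subsection{The critical window}
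At bias $-2$ the contraction degenerates to $x\mapsto x-cx^3$, which brings disagreement probabilities down to $n^{-1/4}$ in $O(\sqrt n)$ sweeps. To finish, we push $Y$ slightly towards $X$ and pay for the push in relative entropy. This is a discrete form of coupling by change of measure \cite{ATW06}. The push starts at size $n^{-3/4}$, which is also the size of the probing field in Pei's bound on critical susceptibility \cite{Pei26}.

\subsection{A covariance inequality}
For Theorem~\ref{thm:spin}, we use the fact that a chain started from an extreme state has a monotone density $f$, as in the theory of censoring \cite{PW13,FK13}. Its distance from equilibrium is then controlled by the covariance of $f$ with a linear function. We prove a Poincar\'e-type inequality for this covariance, using the localisation process behind the field dynamics \cite{CFYZ21,CE22}. An earlier use of field dynamics for monotone systems \cite{FY26} relies on entropic independence. Tracking a covariance requires only an influence bound, which we derive from the recursion of Weitz \cite{Wei06} and an inequality of Guo and Lu \cite{GL18}.

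\section{Preliminaries}

\subsection{Markov chains}
We use the following standard facts \cite{LP17}. For a kernel $P$, the quantity
$\bar d(k)=\max_{y,y'}\mathrm{D}_{\mathrm{TV}}(P^k(y,\cdot),P^k(y',\cdot))$
is submultiplicative and bounds the distance from stationarity. The latter is nonincreasing in $k$.

We write $\KL$ for relative entropy, and $\kl(p\|p')$ for that between two Bernoulli laws. It satisfies
\begin{equation}\label{eq:kl}
p\log\frac1{p'}-\log2\le\kl(p\|p')\le\frac{(p-p')^2}{p'(1-p')}.
\end{equation}
The constants $c,C>0$ may change from line to line. They are absolute for Boltzmann machines, and depend only on $\Lambda$ for systems in $\cS(\Lambda,\delta)$.

\subsection{Monotonicity}
All our systems are ferromagnetic, so the chains admit a grand coupling that preserves the coordinatewise order $\preceq$. Hence $\bar d(k)$ is at most the probability that the coupled chains from $\mathbf 0$ and $\mathbf 1$ differ after $k$ sweeps.

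For two-spin systems we work with the indicators $\xi_v=1-\sigma_v$, and \emph{increasing} means nondecreasing in $\xi$. By the FKG inequality \cite{FKG71}, increasing functions have nonnegative covariance, also after conditioning on any set of spins. Moreover, $\E[f\mid\xi_S]$ is increasing whenever $f$ is. The law of total covariance then gives
\begin{equation}\label{eq:fkg}
0\le\E\Cov(f,g\mid\xi_S)\le\Cov(f,g)\qquad(f,g\text{ increasing},\ S\subseteq V).
\end{equation}
Let $P_vf=\E[f\mid\xi_{V\setminus v}]$. An update at $v$ turns a law with density $f$ with respect to $\mu$ into the law with density $P_vf$.

\section{Contraction conditional on the upper chain}

Fix a positively weighted Boltzmann machine with all $\theta_v\ge-2+\delta$, where $|\delta|\le1$. Put
\[
q(z)=\frac1{1+e^{-z}},\qquad H_v(\sigma)=\sum_uw_{uv}\sigma_u,\qquad b=q(-3).
\]
An update sets $v$ to $1$ with probability $q(\theta_v+H_v(\sigma))\ge b$.

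\subsection{A single update}

\begin{lemma}\label{lem:update}
There is an absolute constant $c_0\in(0,1/8]$ such that, for all $\theta\ge-2+\delta$, $H\ge0$ and $x\in[0,1]$, the number
\[
r=1-\frac{q(\theta+(1-x)H)}{q(\theta+H)}
\]
has the following properties.
\begin{enumerate}
\item[(i)] If $\theta\ge0$, then $r\le x/2$.
\item[(ii)] $r\le x-2c_0(\delta_+x+x^3)+\delta_-x$.
\item[(iii)] If $r>x/2$, then $\theta+(1-x)H\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H=0$, then $r=0$ and all claims hold, so let $H>0$.

(i) The function $q$ is concave on $[0,\infty)$ and takes values in $[1/2,1]$ there. Thus
\[q(\theta+(1-x)H)\ge(1-x)q(\theta+H)+xq(\theta)\ge(1-x/2)q(\theta+H).\]

(ii) Since $\log q$ is concave, $r$ is nonincreasing in $\theta$. So we may take $\theta=-u_0$, where $u_0=2-\delta\in[1,3]$. If $1-x<b/2$, then
\[r\le1-b\le x-b/2\le x-\tfrac b4(\delta_+x+x^3).\]
Now assume $1-x\ge b/2$. Write $z=u-u_0$. From $(\log q)'(z)=1/(1+e^z)$ we get $1-r=(1-x)e^J$, where
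\[
J=\int_{(1-x)H}^H\Gamma(u)\,\frac{du}{u},\qquad
\Gamma(u)=1-\frac{u}{1+e^z}=\frac{\delta+e^z-1-z}{1+e^z}.
\]
The function $(e^z-1-z)/(1+e^z)$ is positive for $z\ne0$, is asymptotic to $z^2/4$ at $0$, and stays away from $0$ as $z\to\pm\infty$. So it is at least $c\min\{z^2,1\}$. Also $\delta_+/(1+e^z)\ge\delta_+/4$ for $z\le1$, while $\delta_+\le\min\{z^2,1\}$ for $z\ge1$. Hence
\[
\Gamma(u)\ge c\big(\delta_++\min\{z^2,1\}\big)-\delta_-.
\]
Substitute $u=u_0e^s$. Then $|z|\ge|e^s-1|\ge\frac12\min\{|s|,1\}$, and $s$ ranges over an interval of length $L=-\log(1-x)\ge x$. The integral of $\min\{s^2,1\}$ over such an interval is at least $x^3/12$. Therefore $J\ge c(\delta_+x+x^3)-\delta_-L$. Using $e^J\ge1+J$ and $(1-x)L\le x$, we obtain
\[
r\le x-(1-x)J\le x-\tfrac{cb}{2}(\delta_+x+x^3)+\delta_-x.
\]

(iii) Suppose that $z'=\theta+(1-x)H>4$. Then
\[
r\le-\log(1-r)=\int_{z'}^{z'+xH}\frac{dz}{1+e^z}\le e^{-z'}\min\{1,xH\}.
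\]
If $x\ge1/2$, the minimum is at most $2x$. Otherwise $H\le2(1-x)H\le2(z'+3)$. In both cases $r\le2x(z'+3)e^{-z'}\le14e^{-4}x\le x/2$.
\end{proof}

\subsection{The coupling}
For configurations $Y\preceq X$ and a vertex $v$, define
\[
q^+=q(\theta_v+H_v(X)),\qquad q^-=q(\theta_v+H_v(Y)),\qquad
x_v=\frac{\sum_uw_{uv}(X(u)-Y(u))}{\sum_uw_{uv}X(u)},
\]
with $x_v=0$ if the denominator vanishes. Lemma~\ref{lem:update} applies to $r=1-q^-/q^+$, with $H=H_v(X)$ and $x=x_v$.

\begin{definition}
Let $\psi:[0,1]\to[0,1]$ be concave and nondecreasing, with $\psi(x)\le x$. A \emph{$\psi$-update} of $(X,Y)$ at $v$ puts $\tilde r=\min\{r,\psi(x_v)\}$ and sets $(X(v),Y(v))$ to
\[
(0,0),\ (1,0),\ (1,1)\quad\text{with probabilities}\quad1-q^+,\ q^+\tilde r,\ q^+(1-\tilde r).
\]
\end{definition}

This preserves $Y\preceq X$, and $X$ makes an exact update. The process $Y$ sets $v$ to $1$ with probability $\tilde q=q^+(1-\tilde r)\ge q^-$. If $r\le\psi(x_v)$ always holds, we recover the usual monotone coupling.

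Let $(X_t,Y_t)$ be the pair after $t$ such updates, started from $X_0=\mathbf 1$ and an arbitrary fixed $Y_0$. Vertices are selected by a scan or by Glauber dynamics, and $\psi$ may change between sweeps according to a deterministic schedule. Let $\cF_t$ be generated by $X_0,\dots,X_t$ only. For Glauber dynamics, it does not reveal which vertex was selected when $X$ does not move. Define
\[
D_t(u)=\Pr[X_t(u)\ne Y_t(u)\mid\cF_t],\qquad M_t=\max_uD_t(u),\qquad m_t=\E M_t.
\]
Then $\Pr[X_t\ne Y_t]\le nm_t$. Since $Y_t\preceq X_t$, we have $D_t(u)\le M_tX_t(u)$. The denominator of $x_v$ is $\cF_t$-measurable, so at time $t$,
\begin{equation}\label{eq:average}
\E[x_v\mid\cF_t]\le M_t\qquad\text{for every }v.
\end{equation}

\begin{lemma}\label{lem:contract}
The sequence $m_t$ is nonincreasing. Let $m$ and $m'$ be its values before and after a sweep of $\psi$-updates, and put $\chi(x)=x-\psi(x)$. For both types of chain,
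\[m'+b\,\chi(m')\le m.\]
For a systematic scan, moreover, $m'\le\psi(m)$.
\end{lemma}

\begin{proof}
The function $\chi$ is convex and nonnegative with $\chi(0)=0$, so it is nondecreasing.

Given $\cF_t$, the selected vertex $v$ and the new state $X_{t+1}$ are jointly independent of $Y_t$. Condition on $\cF_t$, $v$ and $X_{t+1}$. The disagreement probability at time $t+1$ is then $D_t(u)$ at each $u\ne v$. At $v$, by Jensen's inequality and \eqref{eq:average}, it is
\begin{equation}\label{eq:atv}
X_{t+1}(v)\,\E[\tilde r\mid\cF_t]\le\E[\psi(x_v)\mid\cF_t]\le\psi(M_t).
\end{equation}
Averaging over $v$ given $\cF_{t+1}$ shows that $M_{t+1}\le M_t$.

In a scan the selected vertices are deterministic, and each vertex is updated once per sweep. By \eqref{eq:atv}, a sweep starting at time $t$ ends with $M_{t+n}\le\psi(M_t)$. Taking expectations gives $m'\le\psi(m)=m-\chi(m)\le m-\chi(m')$.

For Glauber dynamics, let $p=\Pr[X_{t+1}=X_t\mid\cF_t]>0$, and condition on $\cF_t$ and the event $X_{t+1}=X_t$. A vertex $u$ with $X_t(u)=1$ was selected with conditional probability at least $b/(np)$. Hence \eqref{eq:atv} gives
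\[
D_{t+1}(u)\le M_t-\frac{b}{np}\chi(M_t).
\]
All other vertices have $D_{t+1}(u)=0$, and $M_t=0$ if $X_t=\mathbf 0$. So $M_{t+1}$ obeys the same bound on this event. Off the event we use $M_{t+1}\le M_t$. Thus $\E[M_{t+1}\mid\cF_t]\le M_t-\frac bn\chi(M_t)$, and convexity gives $m_{t+1}\le m_t-\frac bn\chi(m_t)$. Sum this over the sweep, during which $m_t\ge m'$.
\end{proof}

\subsection{The cost of the push}
For $\rho\in[0,c_0]$, let
\[
\psi_\rho(x)=x-\rho x-c_0x^3,\qquad\bar\rho=(\rho+\delta_--c_0\delta_+)_+.
\]
Since $c_0\le1/8$, the function $\psi_\rho$ is concave and increasing on $[0,1]$, and $x/2\le\psi_\rho(x)\le x$.

\begin{lemma}\label{lem:cost}
Suppose that the update from time $s$ to $s+1$ uses $\psi_{\rho_s}$. Let $\nu_t$ be the law of the true chain after $t$ updates from $Y_0$. Then
\[
\KL\big(\mathrm{Law}(Y_t)\,\|\,\nu_t\big)\le C\sum_{s<t}\bar\rho_s^{\,5/2}\min\{m_s,\bar\rho_s^{\,1/2}\}.
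\]
\end{lemma}

\begin{proof}
By data processing and the chain rule, the left side is at most the sum over $s<t$ of the expected relative entropy of $\mathrm{Law}(Y_{s+1}\mid Y_0,\dots,Y_s)$ with respect to a true update from $Y_s$. Both laws are mixtures over $X_s$ and the selected vertex $v$. By joint convexity, the $s$-th term is at most $\E\kl(\tilde q\|q^-)$.

Write $x=x_v$ and $\rho=\rho_s$. By Lemma~\ref{lem:update}(ii),
\[
0\le\tilde q-q^-\le(r-\psi_\rho(x))_+\le(\bar\rho x-c_0x^3)_+.
\]
The right side vanishes unless $x\le(\bar\rho/c_0)^{1/2}$. Its square is therefore at most $C\bar\rho^{5/2}\min\{x,\bar\rho^{1/2}\}$. If $\tilde q\ne q^-$, then $r>x/2$, and Lemma~\ref{lem:update}(iii) gives $q(-3)\le q^-\le q(4)$. Now apply the upper bound in \eqref{eq:kl}, and then \eqref{eq:average}.
\end{proof}

\section{One-to-all influence bound}

We turn to the class $\cS(\Lambda,\delta)$, which is closed under deleting vertices and decreasing fields. For an edge $e=\{u,v\}$ put
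\[\kappa_e=\kappa_{uv}=1-\frac1{\beta_e\gamma_e}\in(0,1),\]
and put $\kappa_{uv}=0$ for all other pairs. Define
\[
d_v=\sum_u\kappa_{uv},\qquad a_v=1+d_v\le n,\qquad
\Psi(v,u)=\E[\xi_u\mid\xi_v=1]-\E[\xi_u\mid\xi_v=0]\in[0,1].
\]
The unweighted sum $\sum_u\Psi(v,u)$ can be unbounded, for example at the centre of a star. The weights $a_v$ correct for this.

\begin{theorem}\label{thm:influence}
Let $0<\eta\le1$. In every system in $\cS(\Lambda,\eta)$, every vertex $v$ satisfies
\[I_v:=\sum_u\Psi(v,u)a_u\le\frac C\eta\,a_v.\]
\end{theorem}

For an edge with activities $\beta,\gamma$ and weight $\kappa$, let
\[
g(R)=\log\frac{R+\gamma}{\beta R+1},\qquad h(R)=-Rg'(R)=\frac{(\beta\gamma-1)R}{(\beta R+1)(R+\gamma)}.
\]

\begin{lemma}\label{lem:edge}
Suppose that $\beta\le1$, $\beta\gamma>1$ and $\lambda_c(\beta,\gamma)\ge\Lambda$. For $0<R\le\Lambda$ and $0<\eta\le1$,
\[
g(R)>0,\qquad h(R)\le\kappa R,\qquad g(R)-h(R)\Big(\log\frac\Lambda R-\frac\eta2\Big)\ge c\,\eta\kappa.
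\]
\end{lemma}

\begin{proof}
We have $h(R)\le(\beta\gamma-1)R/\gamma=\beta\kappa R\le\kappa R$, and
\[
g(R)\ge\log\frac{R+\gamma}{R+1}\ge\frac{\gamma-1}{R+\gamma}\ge\frac{1-1/\gamma}{1+R}\ge\frac\kappa{1+\Lambda}.
\]

Next we recall why $g(R)\ge h(R)\log(\lambda_c/R)$ on $(0,\lambda_c]$, which is \cite[Lemma~3.3]{GL18}. The difference of the two sides has derivative $-h'(R)\log(\lambda_c/R)$. The function $h$ increases up to $R_*=\sqrt{\gamma/\beta}<\lambda_c$ and then decreases, so the difference is smallest at $R_*$. With $\omega=\sqrt{\beta\gamma}$,
\[
g(R_*)=\log R_*,\qquad h(R_*)=\frac{\omega-1}{\omega+1},\qquad\log\frac{\lambda_c}{R_*}=\frac{\omega+1}{\omega-1}\log R_*.
\]
The minimum is thus $0$.

Put $L=\log(\Lambda/R)$, so that $g\ge hL$. If $hL\le g/2$, the expression in the lemma is at least $g/2\ge c\kappa$. Otherwise $RL\ge hL/\kappa>1/(2+2\Lambda)$. Since $RL\to0$ as $R\to0$, this forces $R\ge c$ and $L\le C$. Then $h>g/(2L)\ge c\kappa$, and the expression is at least $h\eta/2\ge c\eta\kappa$.
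\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:influence}]
Let $R_v=\mu(\xi_v=1)/\mu(\xi_v=0)$. Then $\Psi(v,u)=\partial\log R_v/\partial\log\lambda_u$.

Let $u_1,\dots,u_k$ be the neighbours of $v$, and index the data of the edge $\{v,u_i\}$ by $i$. Define a system $G_i$ on $G-v$ by multiplying the field at $u_j$ by $\beta_j$ for $j<i$, and by $1/\gamma_j$ for $j>i$. It lies in $\cS(\Lambda,\eta)$. Let $R_i$, $\Psi_i$ and $I_i$ be the quantities for $u_i$ in $G_i$, where $I_i$ uses the weights of $G-v$.

Split $v$ into one copy for each edge, and switch the spins of the copies from $1$ to $0$ one at a time. The ratios of successive partition functions telescope to Weitz's recursion \cite{Wei06}:
\[
\log R_v=\log\lambda_v-\sum_ig_i(R_i).
\]
By induction on the number of vertices, $R_v\le\lambda_v\le\Lambda$. Differentiating the recursion, as in \cite{CLV23}, gives
\[\Psi(v,u)=\sum_ih_i(R_i)\Psi_i(u_i,u)\qquad(u\ne v).\]
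Deleting $v$ lowers $a_u$ by $\kappa_{uv}$, and $\sum_u\Psi(v,u)\kappa_{uv}\le d_v$. Therefore
\begin{equation}\label{eq:rec}
I_v\le1+2d_v+\sum_ih_i(R_i)I_i.
\end{equation}

Put $y_v=\log(\Lambda/R_v)-\eta/2$, and define $y_i$ from $R_i$ in the same way. The recursion gives $y_v\ge\eta/2+\sum_ig_i(R_i)$. Let $B=\max\{2,2/c\}/\eta$, with $c$ from Lemma~\ref{lem:edge}. We claim that $I_v\le By_v$. Indeed, by induction on the number of vertices, \eqref{eq:rec} and Lemma~\ref{lem:edge},
\[
I_v\le1+2d_v+B\sum_ig_i(R_i)-Bc\eta d_v\le B\Big(\frac\eta2+\sum_ig_i(R_i)\Big)\le By_v.
\]
Finally, $h_i(R_i)y_i\le\kappa_iR_i\log(\Lambda/R_i)\le\Lambda\kappa_i$. A second use of \eqref{eq:rec} gives $I_v\le1+2d_v+B\Lambda d_v$.
\end{proof}

\section{A covariance inequality for increasing functions}

For an increasing function $f$, define the nonnegative quantities
\[
c_v(f)=\Cov(f,\xi_v),\qquad\cE_v(f)=\E\Cov(f,\xi_v\mid\xi_{V\setminus v})=c_v(f)-\Cov(f,P_v\xi_v).
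\]

\begin{theorem}\label{thm:cov}
Let $\delta\in[0,1]$ and $Q=C\min\{1/\delta,n\}^C$, for a sufficiently large $C=C(\Lambda)$. For every system in $\cS(\Lambda,\delta)$ with $n$ vertices and every increasing $f$,
\[
\sum_va_vc_v(f)\le Q\sum_va_v\cE_v(f).
\]
\end{theorem}

We first prove this for small fields, and then reduce the general case to that one.

\subsection{Small fields}

\begin{lemma}\label{lem:small}
If in addition all $\lambda_v\le1/30$, then the inequality holds with $Q=2$.
\end{lemma}

\begin{proof}
Write $c_u=c_u(f)$ and $\xi_A=\prod_{u\in A}\xi_u$. We first show that, for nonempty $A\subseteq V$,
\begin{equation}\label{eq:monomial}
\Cov(f,\xi_A)\le\frac2{|A|}\sum_{u\in A}c_u.
\end{equation}
List $A$ as $u_1,\dots,u_k$, and let $\mathcal G_i$ be generated by $\xi_{u_1},\dots,\xi_{u_i}$. The $i$-th increment of the Doob martingale of $\xi_A$ is
\[
\Delta_i\big(\xi_{u_i}-\E[\xi_{u_i}\mid\mathcal G_{i-1}]\big),\qquad\Delta_i=\E[\xi_A\mid\mathcal G_{i-1},\xi_{u_i}=1].
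\]
Given any other spins, $\xi_u=1$ has probability at most $1/2$. Hence $0\le\Delta_i\le2^{i-k}$. By FKG and \eqref{eq:fkg},
\[
\Cov(f,\xi_A)=\sum_i\E\big[\Delta_i\Cov(f,\xi_{u_i}\mid\mathcal G_{i-1})\big]\le\sum_i2^{i-k}c_{u_i}.
\]
Averaging over the orderings of $A$ proves \eqref{eq:monomial}.

Now fix $v$, and let $A$ contain each vertex $u$ independently with probability $\kappa_{uv}$. The conditional odds of $\xi_v=1$ given the other spins are
\[
R(\xi)=\lambda_v'\prod_{u:\,\xi_u=0}(1-\kappa_{uv})=\lambda'_v\,\E_A\xi_A,\qquad\lambda_v'=\lambda_v\prod_{e\ni v}\beta_e\le\frac1{30}.
\]
We have $P_v\xi_v=R/(1+R)$, and $R-P_v\xi_v=R^2/(1+R)$ is increasing. By FKG and \eqref{eq:monomial},
\[
\Cov(f,P_v\xi_v)\le\Cov(f,R)\le\frac1{15}\sum_u\kappa_{uv}c_u\,\E_A\frac1{1+|A\setminus u|}.
\]
The last expectation equals
\[
\int_0^1\prod_{u'\ne u}(1-t\kappa_{u'v})\,dt\le\int_0^1e^{-t(a_v-2)}\,dt\le\frac{e^2}{a_v}.
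\]
Multiplying by $a_v$ and summing over $v$ gives
\[\sum_va_v\Cov(f,P_v\xi_v)\le\frac{e^2}{15}\sum_ud_uc_u\le\frac12\sum_ua_uc_u.\qedhere\]
\end{proof}

\subsection{Localisation}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
For $s\ge0$ and $U\subseteq V$, let
\[
\mu_{s,U}(\xi)\propto\mu(\xi)\prod_{v\notin U}\xi_v\prod_{v\in U}e^{-s\xi_v}.
\]
Fixing a spin to $0$ multiplies the field of each neighbour by some $\beta_e\le1$. Thus $\mu_{s,U}$ is a system on $G[U]$ in the class $\cS(\Lambda,\delta+s)$. Its weights are $a_v(U)=1+\sum_{u\in U}\kappa_{uv}$. Theorem~\ref{thm:influence} and the trivial bound $I_u\le n^2$ show that its influences satisfy
\begin{equation}\label{eq:Bs}
\sum_{v\in U}\Psi(u,v)a_v(U)\le B(s)a_u(U),\qquad B(s)=\min\Big\{n^2,\frac C{\min\{1,\delta+s\}}\Big\}.
\end{equation}

Sample $\xi\sim\mu$ and independent exponential variables $\tau_v$ of mean $1$. Put
\[U_s=\{v:\xi_v=0\text{ or }\tau_v>s\}.\]
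Given $(U_t)_{t\le s}$, the law of $\xi$ is $\mu_{s,U_s}$. So $(U_s)$ is a Markov process in which $u\in U$ leaves at rate $p_u=\mu_{s,U}(\xi_u=1)$. For $\Phi$ smooth in $s$, we have $\frac d{ds}\E\Phi(s,U_s)=\E\cL\Phi(s,U_s)$, where
\[
\cL\Phi(s,U)=\partial_s\Phi(s,U)+\sum_{u\in U}p_u\big(\Phi(s,U\setminus u)-\Phi(s,U)\big).
\]

In the next computations, covariances and influences refer to $\mu_{s,U}$. For any function $\varphi$,
\[
\partial_s\mu_{s,U}(\varphi)=-\sum_{u\in U}\Cov(\varphi,\xi_u),\qquad
\mu_{s,U\setminus u}(\varphi)-\mu_{s,U}(\varphi)=\frac{\Cov(\varphi,\xi_u)}{p_u}.
\]
In particular, $\cL$ annihilates $\mu_{s,U}(\varphi)$. Let $c_v(s,U)=\Cov(f,\xi_v)\ge0$, which vanishes for $v\notin U$. For $v\in U$, the product rule gives
\[
\cL c_v=-\sum_{u\in U}\frac{c_u\Cov(\xi_u,\xi_v)}{p_u}=-\sum_{u\in U}c_u(1-p_u)\Psi(u,v).
\]

Take $\Phi(s,U)=\sum_{v\in U}a_v(U)c_v(s,U)$. The weights drop when a vertex leaves, so
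\[
\cL\Phi=\sum_{v\in U}a_v(U)\,\cL c_v-\sum_{u,v\in U}\kappa_{uv}\,p_u\,c_v(s,U\setminus u).
\]
By \eqref{eq:Bs}, the first sum is at least $-B(s)\Phi$. By FKG and \eqref{eq:fkg} with $S=\{u\}$, we have $p_uc_v(s,U\setminus u)\le c_v(s,U)$. So the second sum is at most $\Phi$, and $\cL\Phi\ge-(B(s)+1)\Phi$. Integrating up to $s_0=\log(30\Lambda)$ yields
\begin{equation}\label{eq:conserve}
\Phi(0,V)\le\exp\Big(\int_0^{s_0}(B(s)+1)\,ds\Big)\E\Phi(s_0,U_{s_0})\le C\min\{1/\delta,n\}^C\,\E\Phi(s_0,U_{s_0}).
\end{equation}

At time $s_0$ all fields are at most $1/30$. Let $\partial_vf\ge0$ be the increment of $f$ in the coordinate $\xi_v$, which is a function of $\xi_{V\setminus v}$. Then $\cE_v(f)=\E[\partial_vf\cdot\Var(\xi_v\mid\xi_{V\setminus v})]$. Apply Lemma~\ref{lem:small} to $\mu_{s_0,U}$, and use $a_v(U)\le a_v$. This gives
\[
\E\Phi(s_0,U_{s_0})\le2\sum_va_v\,\E\big[\partial_vf\cdot\Var(\xi_v\mid\xi_{V\setminus v},U_{s_0})\big]\le2\sum_va_v\cE_v(f),
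\]
because further conditioning reduces the expected variance. Together with \eqref{eq:conserve}, this proves the theorem.
\end{proof}

\section{Proof of main results}

\subsection{Upper bounds for Boltzmann machines}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Take $\psi(x)=x/2$ and $Y_0=\mathbf 0$. By Lemma~\ref{lem:update}(i), the $\psi$-updates form the monotone coupling. By Lemma~\ref{lem:contract}, the chains differ after $k$ sweeps with probability at most $n2^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put
\[
\eta=\max\{|\delta|,n^{-1/2}\},\qquad m_*=\frac{\sqrt\eta}{\max\{1,n\delta_+^2\}}.
\]
Start from $X_0=\mathbf 1$ and any $Y_0=y$. We run the coupling in stages, indexed by those $a=1,\frac12,\frac14,\dots$ that exceed $1/(4n)$. Stage $a$ uses $\psi_{\rho(a)}$ for $\ell(a)$ sweeps, where
\[
\rho(a)=\begin{cases}c_0\delta_+&\text{if }a>m_*,\\
c_0\min\{1,\eta(m_*/a)^{1/3}\}&\text{if }a\le m_*,\end{cases}
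\qquad
\ell(a)=\Big\lceil\frac4{b(\rho(a)+c_0a^2)}\Big\rceil\le\frac C{\rho(a)+a^2}.
\]
If stage $a$ starts with $m_t\le a$, then it ends with $m_t\le a/2$. Otherwise, by Lemma~\ref{lem:contract}, each of its sweeps would lower $m_t$ by at least $b\frac a2(\rho(a)+c_0a^2/4)$, and hence by at least $a/2$ in total. So after the last stage, $m_t\le1/(4n)$ and $\Pr[X_t\ne Y_t]\le1/4$.

\emph{Duration.} There are three kinds of stages.
\begin{itemize}
\item Those with $a>\sqrt\eta$ take $\sum_aC/a^2=O(1/\eta)$ sweeps.
\item Those with $m_*<a\le\sqrt\eta$ exist only if $\delta>n^{-1/2}$. There are at most $1+\log_2(n\delta^2)$ of them, and each takes $O(1/\delta)$ sweeps.
\item Those with $a\le m_*$ take $\sum_aC(1+\eta^{-1}(a/m_*)^{1/3})=O(\log n+1/\eta)$ sweeps.
\end{itemize}
If $\delta\le n^{-1/2}$, then $T(n,\delta)=\Theta(\sqrt n)$. Otherwise $T(n,\delta)=\Theta(\delta^{-1}\log(2+n\delta^2))$, and $\log n=\log(n\delta^2)+2\log(1/\delta)=O(T(n,\delta))$. In both cases the total number of sweeps is $N=O(T(n,\delta))$.

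\emph{Cost.} Stage $a$ contributes at most $Cn\ell(a)\bar\rho^{5/2}\min\{a,\bar\rho^{1/2}\}$ to the bound of Lemma~\ref{lem:cost}.
\begin{itemize}
\item If $a>m_*$, then $\bar\rho=\delta_-$, so the contribution vanishes for $\delta\ge0$. For $\delta<0$ we have $m_*=\sqrt\eta$, and these stages contribute at most $\sum_{a>\sqrt\eta}Cn\eta^3/a^2=O(n\eta^2)$.
\item If $a\le m_*$, then $\rho(a)\ge c_0\eta$, so $\bar\rho\le C\rho(a)$. The contribution is at most $Cn\rho(a)^{3/2}a\le Cn\eta^{3/2}\sqrt{m_*a}$. These sum to $O(n\eta^{3/2}m_*)$.
\end{itemize}
For $\delta>n^{-1/2}$ we have $n\eta^{3/2}m_*=1$. Otherwise $n\eta^{3/2}m_*=n\eta^2\le1+n\delta_-^2$. So the total is at most $K=C(1+n\delta_-^2)$, uniformly in $y$.

\emph{Conclusion.} Let $P$ be the kernel of one sweep, and let $\mathcal A$ be any set with $P^N(\mathbf 1,\mathcal A)\ge1/2$. For every $y$, the final value of $Y$ lies in $\mathcal A$ with probability at least $1/4$. Data processing and \eqref{eq:kl} give
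\[
K\ge\frac14\log\frac1{P^N(y,\mathcal A)}-\log2,\qquad\text{so}\qquad P^N(y,\mathcal A)\ge\frac{e^{-4K}}{16}.
\]
Every set or its complement can serve as $\mathcal A$. Hence $\bar d(N)\le1-e^{-4K}/16$, and submultiplicativity gives $\tmix\le CNe^{4K}$.
\end{proof}

\subsection{Lower bounds for the alternating-scan sampler}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $k=\lfloor n/2\rfloor\ge n/3$ and $\alpha=1-\delta/2$. Take two layers of size $k$, with all weights between them equal to $4\alpha/k$ and all biases equal to $-2\alpha=-2+\delta$. If $n$ is odd, add an isolated variable of bias $0$, which we ignore.

Start from $\mathbf 1$. Let $S_t$ be the average of $2\sigma_v-1$ over the layer just resampled, after $t$ layer updates, and put $S_0=1$. Then
\[
S_{t+1}=F(S_t)+\zeta_{t+1},\qquad F(s)=\tanh(\alpha s).
\]
Given the past, $\zeta_{t+1}$ is the average of $k$ independent centred variables, each confined to an interval of length $2$. The Gibbs distribution is invariant under flipping both layers, so under it a layer average is positive with probability at most $1/2$. Consequently,
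\begin{equation}\label{eq:stuck}
\text{if }\Pr[S_t\le0]<1/4\text{ for all }t\le t_*,\text{ then }\tmix\ge t_*/2.
\end{equation}
We also have $\tmix\ge1$. Let $B$ be a sufficiently large absolute constant.

\emph{Case $\delta\ge0$.} Put $s_0=1$, $s_{t+1}=F(s_t)$ and $G_t=\sum_{i=0}^t\alpha^{2i}$. Since $F$ is $\alpha$-Lipschitz,
\[\E(S_{t+1}-s_{t+1})^2\le\frac1k+\alpha^2\,\E(S_t-s_t)^2,\]
and so $\E(S_t-s_t)^2\le G_t/k$. The inequality $\coth^2z\le1+z^{-2}$ gives $s_{t+1}^{-2}\le1+\alpha^{-2}s_t^{-2}$, and so $s_t^{-2}\le\alpha^{-2t}G_t$. By Markov's inequality,
\[
\Pr[S_t\le0]\le\frac{\alpha^{-2t}G_t^2}k\le\frac{3e^{2\delta t}}n\min\{t+1,2/\delta\}^2.
\]
If $n\delta^2\ge B$, this is less than $1/4$ for $t\le\frac1{4\delta}\log(n\delta^2)$. If $n\delta^2\le B$, it is less than $1/4$ for $t+1\le c\sqrt n$, with $c$ small enough. In both cases \eqref{eq:stuck} gives $\tmix\ge cT(n,\delta)$.

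\emph{Case $\delta<0$.} If $n\delta^2\le B$, the machine for $\delta=0$ already has the required properties. Otherwise put
\[\varepsilon=\alpha-1\le\tfrac12,\qquad s=\sqrt\varepsilon/6,\qquad\ell=\lceil1/\varepsilon\rceil\le2/\varepsilon.\]
From $\tanh z\ge z-z^3/3$ and $\alpha\le3/2$ we get
\begin{equation}\label{eq:drift}
F(z)\ge z+\varepsilon s/2\qquad\text{for }z\in[s,4s].
\end{equation}

Consider a block of $\ell$ layer updates that starts from $S_0\ge2s$, and let $N_j=\zeta_1+\dots+\zeta_j$. By Hoeffding's lemma and Doob's maximal inequality, $\max_{j\le\ell}|N_j|\le s/2$ except with probability
\[2e^{-ks^2/(8\ell)}\le2e^{-k\varepsilon^2/576}.\]
On this event we claim that $S_j-N_j\ge z_j:=2s+j\varepsilon s/2$ for all $j\le\ell$. Indeed $z_j+N_j\in[s,4s]$, so induction and \eqref{eq:drift} give
\[
S_{j+1}-N_{j+1}=F(S_j)-N_j\ge F(z_j+N_j)-N_j\ge z_{j+1}.
\]
Thus $S_j>0$ throughout the block, and $S_\ell\ge2s$, so the argument can be repeated. A union bound over $\lfloor e^{k\varepsilon^2/576}/9\rfloor$ blocks and \eqref{eq:stuck} give $\tmix\ge c|\delta|^{-1}e^{cn\delta^2}$. Since $|\delta|^{-1}=\sqrt n\,(n\delta^2)^{-1/2}$, decreasing $c$ yields $\tmix\ge c\sqrt n\,e^{cn\delta^2}$.
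\end{proof}

\subsection{Mixing up to the threshold $\lambda_c$}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
For increasing $f$, let $W(f)=\sum_va_vc_v(f)$. We show that a sweep, acting on $f$ through the operators $P_v$, multiplies $W$ by at most $e^{-1/Q}$. Here $Q\ge1$ is the constant of Theorem~\ref{thm:cov}. Each $P_v$ preserves increasing functions. Moreover,
\[c_u(P_vf)=c_u(f)\quad(u\ne v),\qquad c_v(P_vf)=\Cov(f,P_v\xi_v)=c_v(f)-\cE_v(f).\]
For one Glauber update, Theorem~\ref{thm:cov} therefore gives
\[
W\Big(\frac1n\sum_vP_vf\Big)=W(f)-\frac1n\sum_va_v\cE_v(f)\le\Big(1-\frac1{Qn}\Big)W(f).
\]

For a scan in the order $v_1,\dots,v_n$, put $f_0=f$ and $f_i=P_{v_i}f_{i-1}$. For every increasing $\varphi$, \eqref{eq:fkg} shows that
\[\Cov(f_i,\varphi)=\Cov(f_{i-1},\varphi)-\E\Cov(f_{i-1},\varphi\mid\xi_{V\setminus v_i})\]
is nonincreasing in $i$. Taking $\varphi=P_{v_i}\xi_{v_i}$, we get
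\[
c_{v_i}(f_n)=c_{v_i}(f_i)=\Cov(f_{i-1},P_{v_i}\xi_{v_i})\le\Cov(f,P_{v_i}\xi_{v_i})=c_{v_i}(f)-\cE_{v_i}(f).
\]
So $W(f_n)\le(1-1/Q)W(f)$, again by Theorem~\ref{thm:cov}.

Let $\nu_k^+$ and $\nu_k^-$ be the laws after $k$ sweeps from $\xi=\mathbf 1$ and from $\xi=\mathbf 0$, and let $f_k^\pm$ be their densities with respect to $\mu$. The functions $f_0^+$ and $-f_0^-$ are increasing. Hence
\[
\sum_va_v\big(\nu_k^+(\xi_v)-\nu_k^-(\xi_v)\big)=W(f_k^+)+W(-f_k^-)\le e^{-k/Q}\sum_va_v\le n^2e^{-k/Q}.
\]
Since $a_v\ge1$, the left side bounds the probability that the two chains differ under the monotone coupling. Thus $\tmix(\epsilon)\le\lceil Q\log(n^2/\epsilon)\rceil$.
\end{proof}

\end{document}
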